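# A resolvent proof of the Gim–Trutnau conservativeness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gim and Trutnau proved a growth criterion for the conservativeness of divergence-free, possibly non-sectorial, perturbations of strongly local Dirichlet forms. Their proof uses Davies' parabolic method. We give a short elliptic proof. We test one resolvent equation twice, with a resolvent parameter that depends on the domain, and then use that lost mass is monotone in time. The proof gives more than the original theorem: its domain and density hypotheses are unnecessary, and only upper bounds on the radial drift are needed.

## 1. Introduction

**Previous results.** For symmetric diffusions, growth criteria for conservativeness go back to Gaffney [Ga]. Grigor'yan [Gr] found the sharp integral test on manifolds, and Sturm [Stu] extended it to strongly local Dirichlet forms. Davies [Da] developed Gaffney's argument using exponentially weighted semigroups, and Oshima and Uemura [OU] localized that method. Takeda and Trutnau [TT] treated sectorial divergence-free perturbations.

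The main theorem of Gim and Trutnau [GT, Theorem 9], restated below as Theorem A, needs no sector condition. It also allows the drift to compensate for a large diffusion coefficient. Their proof, a refinement of Davies' method, is the only one I know in this generality.

Other approaches exist in the symmetric case. They include the weak maximum principle on manifolds [PRS], flow decomposition of the killed 1-resolvent on graphs [GHHS], and the capacity criterion of [ADF]. Those results do not cover the perturbations considered here.

**What is new.** We prove Theorem A without differentiating in time. If the exponential weight lowers the energy form on the $n$-th domain by at most $\gamma_n$, we take the resolvent on that domain at
$$\lambda=\gamma_n+1 .$$
The weighted equation is then coercive with constant 1, so a single inequality replaces all the parabolic estimates. Returning from the resolvent to time $t$ costs a factor $e^{\lambda t}$, which is just what the hypothesis of Theorem A allows.

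The result, Theorem B, strengthens Theorem A in three ways:

1. The class $D_0$ and the hypotheses (A) and (H4) of [GT] disappear.
2. Absolute values in the drift terms become positive parts.
3. The growth condition is needed only along a subsequence.

**Credit for the ingredients.** The weight, the cutoff and the algebra of conjugation come from [Da, GT]; we redo the computations in full. Weighted elliptic energy estimates are Agmon's method [Ag]. Stannat [Sta] studied invariance of measures through resolvents. Step 3 below is the analytic form of the familiar bound $\mathbb P(\zeta\le t)\le e^{\lambda t}\,\mathbb E e^{-\lambda\zeta}$. The proof uses no lemma of [GT].

## 2. Setting and statements

Let $E$ be a locally compact separable metric space and $\mu$ a Radon measure with full support. An integral with no domain or measure shown is over $E$ with respect to $\mu$. Pointwise statements hold $\mu$-a.e., and an essential supremum over a null set is $0$.

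Let $(T_t)$ be the sub-Markovian semigroup on $L^2(\mu)$ of a generalized Dirichlet form. Its adjoint $(\widehat T_t)$ extends to a positive $C_0$-semigroup of contractions on $L^1(\mu)$. The usual monotone extension of $T_t$ to $L^\infty(\mu)$ is the dual of this semigroup, so
$$\int \widehat T_tf=\int f\,T_t1\qquad(f\in L^1(\mu)).\tag{1}$$
The semigroup is *conservative* if $T_t1=1$ for all $t>0$.

Let $\mathcal E^0(u,w)=\int\Gamma(u,w)$ be a symmetric, strongly local, regular Dirichlet form with carré du champ $\Gamma$. Write $\Gamma(u)=\Gamma(u,u)$, and let $D(\mathcal E^0)_b$ be the set of bounded elements of its domain. We use the hypotheses of [GT] with their labels, splitting (H2) into two parts.

**(H2a)** There is a linear map $N:D(\mathcal E^0)_b\to L^1_{\rm loc}(\mu)$ with these properties:

- *Locality:* $Nu=0$ on any Borel set on which $u$ is constant.
- *Product and chain rules:* $N(uw)=uNw+wNu$, and $NF(u)=F'(u)Nu$ for $F\in C^1(\mathbb R)$ with $F(0)=0$.
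- *Zero divergence:* $\int Nu=0$ if $u$ has compact support.

We recall the standard local calculus ([FOT, §§1.4, 3.2], [BH, Ch. I]). The locally bounded elements of $D(\mathcal E^0)_{\rm loc}$ form an algebra $\mathcal A$ that is stable under composition with locally Lipschitz functions. Its compactly supported elements lie in $D(\mathcal E^0)_b$. The map $\Gamma(\cdot,w)$ obeys the same locality, product and chain rules as $N$, and $|\Gamma(u,w)|^2\le\Gamma(u)\Gamma(w)$.

By locality, $\Gamma$ and $N$ extend to $\mathcal A$ together with these rules. Locality also shows that the chain rule applies piece by piece to continuous, piecewise $C^1$ functions.

**(H3)** There is a continuous function $\rho\ge0$ in $D(\mathcal E^0)_{\rm loc}$ whose sublevel sets $E_r=\{\rho<r\}$ are relatively compact. For some compact set $K_0$, both $\Gamma(\rho)$ and $N\rho$ are bounded on compact subsets of $E\setminus K_0$.

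Put $V_n=E_{4n}$ and $S_n=E_{4n}\setminus E_{2n}$. Functions on $V_n$ are extended by zero.

**(H1)** For $p=1$ or $p=2$, there are sub-Markovian $C_0$-semigroups of contractions $(\widehat T^n_t)$ on $L^p(V_n,\mu)$, with generators $\widehat L^n$, such that $\widehat T^n_t(f1_{V_n})\uparrow\widehat T_tf$ for $t>0$ and $0\le f\in L^1\cap L^\infty$.

**(H2b)** Every bounded $u\in D(\widehat L^n)$ lies in $D(\mathcal E^0)$ and satisfies
$$-\int w\,\widehat L^nu=\int\big(\Gamma(u,w)+w\,Nu\big)\tag{2}$$
whenever $w=au$ with $a\in\mathcal A$, or $w\in\mathcal A$ is continuous and vanishes outside $V_n$.

In [GT], identity (2) is postulated for all $w\in D(\mathcal E^0)$, with the terms containing $\widehat L^n$ and $N$ integrated over $V_n$. We assume less. The test functions in (H2b) are the two kinds used in [GT], and both respect a Dirichlet boundary condition on $V_n$.

Assume (H1)–(H3) from now on. For a nondecreasing $C^1$ function $\phi$, put
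$$q=\phi'(\rho)\,\Gamma(\rho)+N\rho .$$

### The theorem of Gim and Trutnau

Fix $t>0$ and a compact set $K\supset K_0$. For $f$ with compact support, let $k_f$ be the least $m\in\mathbb N$ with $K\cup\operatorname{supp}f\subset E_m$. Let $D_0$ be the set of bounded, compactly supported $f$ such that $\widehat T^n_sf\in D(\widehat L^n)$ for all $n\ge k_f$ and $s\in[0,t]$. Hypothesis (A) of [GT] says that $D_0\neq\{0\}$, and (H4) says that $D_0$ is dense in $L^1(\mu)$. Define
$$a_n=\operatorname*{ess\,sup}_{S_n}\Gamma(\rho),\qquad b_n=\operatorname*{ess\,sup}_{S_n}\phi'(\rho)\Gamma(\rho),\qquad c_n(f)=\operatorname*{ess\,sup}_{V_n\setminus E_{k_f}}|\phi'(\rho)\,q|,$$
$$\widehat A_n=(\sqrt{a_n}+b_n)\,\mu(S_n)^{1/2}+\|N\rho\|_{L^2(S_n,\mu)} .$$

**Theorem A** ([GT, Theorem 9]). *Let $\phi\in C^1([0,\infty))$ increase from $\phi(0)=0$ to $\infty$. Suppose that, for some nonzero $f\in D_0$ and some $\tau>0$,*
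$$\limsup_{n\to\infty}\ \frac{e^{c_n(f)\tau-\phi(2n)}}{n}\,\widehat A_n=0.\tag{3}$$
*Then:*

*(i) $\int\widehat T_tf=\int f$.*

*(ii) Condition (3) holds with any $g\in D_0$ in place of $f$. If $D_0$ is dense in $L^1(\mu)$, then $(T_t)$ is conservative.*

### The stronger statement

**Theorem B.** *Choose $k>0$ with $K_0\subset E_k$. Let $\phi\in C^1([k,\infty))$ be nondecreasing, and put $\psi=\phi(\rho\vee k)$. For integers $n\ge k$ define*
$$\gamma_n=\operatorname*{ess\,sup}_{V_n\setminus E_k}\phi'(\rho)\,q^+,\qquad B_n=\Big(\int_{S_n}\big(\Gamma(\rho)+(q^+)^2\big)\,d\mu\Big)^{1/2}.$$
*Then for every $t>0$ and every bounded $f\ge0$ that vanishes outside $E_{2n}$,*
$$\int f-\int\widehat T_tf\ \le\ \frac{e^{(\gamma_n+1)t-\phi(2n)}}{2n}\,B_n\,\|e^\psi f\|_2 .\tag{4}$$
*In particular, suppose that for some $\tau>0$*
$$\liminf_{n\to\infty}\ \frac{e^{\gamma_n\tau-\phi(2n)}}{n}\,B_n=0.\tag{5}$$
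*Then $(T_t)$ is conservative, and $\int\widehat T_tf=\int f$ for all $f\in L^1(\mu)$ and all $t>0$.*

The numbers $\gamma_n$ and $B_n$ are finite by (H3), because $\overline{V_n}\setminus E_k$ is a compact subset of $E\setminus K_0$.

## 3. Proof of Theorem B

Fix $n$ and $f$, and set
$$\lambda=\gamma_n+1,\qquad u=(\lambda-\widehat L^n)^{-1}f=\int_0^\infty e^{-\lambda s}\,\widehat T^n_sf\,ds,\qquad v=e^\psi u .$$
Then $u\in D(\widehat L^n)$ and $0\le u\le\|f\|_\infty/\lambda$. By (H2b), $u$ and $v$ are nonnegative elements of $D(\mathcal E^0)_b$ that vanish outside $V_n$, and (2) becomes
$$\int fw-\lambda\int uw=\int\big(\Gamma(u,w)+w\,Nu\big).\tag{6}$$

**Step 1. Test with $w=e^{2\psi}u$.** Since $u=e^{-\psi}v$ and $w=e^\psi v$, the product and chain rules give
$$uw=v^2,\qquad \Gamma(u,w)=\Gamma(v)-v^2\Gamma(\psi),\qquad w\,Nu=\tfrac12N(v^2)-v^2N\psi .$$
The function $\Gamma(\psi)+N\psi$ vanishes on $E_k$ and equals $\phi'(\rho)q$ elsewhere. It is therefore at most $\lambda-1$ on $V_n$. As $\int N(v^2)=0$, equation (6) gives
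$$\int\big(\Gamma(v)+v^2\big)\le\int\Big(\Gamma(v)+\big(\lambda-\Gamma(\psi)-N\psi\big)v^2\Big)=\int e^\psi f\,v\le\|e^\psi f\|_2\|v\|_2 .$$
Hence
$$\Big(\int\big(\Gamma(v)+v^2\big)\Big)^{1/2}\le\|e^\psi f\|_2 .\tag{7}$$

**Step 2. Test with $w=\chi:=1\wedge\big(2-\frac{\rho}{2n}\big)^+$.** This function equals $1$ on $E_{2n}$, equals $2-\rho/(2n)$ on $S_n$, and vanishes outside $V_n$. Since $f\chi=f$, $u\chi\le u$ and $\int N(u\chi)=0$, equation (6) gives
$$\int f-\lambda\int u\ \le\ \int\big(\Gamma(u,\chi)-u\,N\chi\big)=\frac1{2n}\int_{S_n}\big(u\,N\rho-\Gamma(u,\rho)\big)\,d\mu .$$
On $S_n$ we have $\psi=\phi(\rho)\ge\phi(2n)$. Using $u=e^{-\psi}v$ and $v\ge0$, we can bound the last integrand:
$$u\,N\rho-\Gamma(u,\rho)=e^{-\psi}\big(qv-\Gamma(v,\rho)\big)\le e^{-\phi(2n)}\big(\Gamma(\rho)+(q^+)^2\big)^{1/2}\big(\Gamma(v)+v^2\big)^{1/2}.$$
By Cauchy–Schwarz and (7),
$$\int f-\lambda\int u\ \le\ \frac{e^{-\phi(2n)}}{2n}\,B_n\,\|e^\psi f\|_2 .\tag{8}$$

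**Step 3. Return to time $t$.** The lost mass $\delta(s)=\int f-\int\widehat T_sf$ is nonnegative and nondecreasing in $s$, because $(\widehat T_s)$ is a positive contraction semigroup on $L^1$. By (H1) we have $\widehat T^n_sf\le\widehat T_sf$, so
$$\int f-\lambda\int u\ \ge\ \int_0^\infty\lambda e^{-\lambda s}\delta(s)\,ds\ \ge\ e^{-\lambda t}\delta(t).$$
Together with (8), this proves (4).

Now assume (5). Apply (4) with $f=1_{E_j}$ and $t=\tau$, and let $n\to\infty$ along a subsequence realizing (5). The factor $\|e^\psi f\|_2$ does not depend on $n$, so (1) gives $\int_{E_j}(1-T_\tau1)\,d\mu\le0$ for every $j$. Thus $T_\tau1=1$.

Given $t>0$, choose $m\in\mathbb N$ with $m\tau>t$. Then $1=T_{m\tau}1\le T_t1\le1$, so $(T_t)$ is conservative. The last assertion follows from (1). ∎

## 4. Proof of Theorem A

Apply Theorem B with $k=k_f$. Clearly $\gamma_n\le c_n(f)$. The triangle inequality in $L^2(S_n,\mu)$ gives
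$$B_n\le\|\Gamma(\rho)^{1/2}\|_{L^2(S_n)}+\|\phi'(\rho)\Gamma(\rho)\|_{L^2(S_n)}+\|N\rho\|_{L^2(S_n)}\le\widehat A_n .$$
So (3) implies (5). Theorem B now yields (i) and conservativeness, whether or not $D_0$ is dense.

For the remaining assertion of (ii), note that $c_n(g)\le c_n(f)+C$, where $C$ is the essential supremum of $|\phi'(\rho)q|$ on $E_{k_f}\setminus E_{k_g}$. This constant is finite by (H3) and independent of $n$. Hence (3) holds for $g$. ∎

## 5. Comparison with the original

**The proofs.** The table shows what becomes of each part of the argument in [GT].

| In [GT] | Here |
|---|---|
| Reformulation through time derivatives (Lemma 7), which needs $D_0$ and its density | Not needed, since a resolvent maps into the domain of its generator |
| The Davies semigroup, its differential inequality, and the Gronwall argument | Not needed |
| An $L^2$ bound for a time integral of that semigroup, then a separate energy bound (their (20), (21)) | The single inequality (7) |
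| Weights that depend on $f$ and $n$ | One weight $\psi$ |
| The conjugation identity (Lemma 8) and the cutoff computation (their (15)) | Kept, and proved in Steps 1 and 2 |

The only added ingredient is the one-line inequality of Step 3.

**The criteria.** For a given $\rho$, condition (5) is strictly weaker than (3). To see this, take $E=\mathbb R$ and $d\mu=h\,dx$, with $h(x)=\exp((x\wedge0)^3)$. Let $\Gamma(u)=(u')^2$, $Nu=u'/h$ and $\rho(x)=|x|$. These data fit the construction in [GT, §4]. The drift equals $1$ on the positive half-line and points strongly inward on the negative one.

For $\phi(r)=r^2$ we have $q^+\le2|x|+1$. Hence $\gamma_n\le72n^2$ and $B_n=O(n^{3/2})$, so (5) holds with $\tau=1/36$.

Now let $\phi$, $f$ and $\tau$ be arbitrary. The negative half-line gives $\widehat A_n\ge\|N\rho\|_{L^2(S_n)}\ge e^{4n^3}$. The positive half-line gives $c_n(f)\ge\sup_{[k_f,4n]}(\phi')^2$. Therefore, for $n\ge k_f$,
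$$\phi(2n)-\tau c_n(f)\le\phi(k_f)+2n\sqrt{c_n(f)}-\tau c_n(f)\le\phi(k_f)+n^2/\tau .$$
So (3) fails for every choice of $\phi$, $f$ and $\tau$.
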